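\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\rk}{rk}

\title{Graphs, linear orderings and fields of Scott rank $\ck$:\\
a short proof from Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calvert, Goncharov and Knight proved that there are computable graphs, linear
orderings and fields of every characteristic that have Scott rank $\ck$ and are
strongly computably approximable by structures of computable Scott rank. We give
a short, self-contained proof. It assumes no earlier example of high Scott rank,
not even the Harrison ordering, and no theorem on coding one class of structures
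in another.
\end{abstract}

\section{Introduction}

For tuples of equal length in a countable structure $\A$, write
$\bar a\sim\bar b$ if some automorphism takes $\bar a$ to $\bar b$. Write
$\bar a\equiv^0\bar b$ if they satisfy the same quantifier-free formulas. For
$\alpha>0$, write $\bar a\equiv^\alpha\bar b$ if for all $\beta<\alpha$, for each
$\bar c$ there is $\bar d$, and for each $\bar d$ there is $\bar c$, with
$\bar a\bar c\equiv^\beta\bar b\bar d$. The Scott rank of $\bar a$ is the least
$\beta$ such that $\bar a\equiv^\beta\bar b$ always implies $\bar a\sim\bar b$.
The Scott rank $\SR(\A)$ is the least ordinal greater than the Scott ranks of all
tuples. We prove the following, which combines Theorems 2.1 and 4.3 of \cite{CGK}.

\begin{theorem}[Calvert--Goncharov--Knight]
Let $\mathcal K$ be the class of undirected graphs, of linear orderings, or of
fields of any fixed characteristic. There is a computable $\A\in\mathcal K$ with
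$\SR(\A)=\ck$. Moreover, for every $\Sigma^1_1$ set $Z\subseteq\omega$ there is a
uniformly computable sequence $(\mathcal C_n)$ in $\mathcal K$ such that
$\mathcal C_n\cong\A$ for $n\in Z$, and $\SR(\mathcal C_n)<\ck$ for $n\notin Z$.
\end{theorem}

\paragraph{Previous proofs.}
The known route has three parts. The first is to build some structure of Scott
rank $\ck$. Makkai \cite{Ma} found an arithmetical one. Knight and Millar
\cite{KM} made it computable, using a ``thin'' tree obtained from ordinal
notations and Barwise--Kreisel compactness. Calvert, Knight and Millar \cite{CKM}
showed that a thin ``rank-homogeneous'' tree is itself an example. The simplest
treatment I know is that of Harrison-Trainor \cite[\S4]{HT}, who builds such a
tree from the Harrison ordering without compactness.

The second part is to construct the approximating trees, which is done in
\cite{CKM}. The third is to transfer the result to the three classes. In
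\cite{CGK} this uses versions of the Friedman--Stanley embeddings \cite{FS} and
several rank-preservation results. Today one can also use the finer analysis of
the Friedman--Stanley embedding in \cite{GR,GK}, and the functor from graphs to
fields of Miller, Poonen, Schoutens and Shlapentokh \cite{MPSS}, which rests on
the geometry of algebraic curves.

\paragraph{What is new.}
The contribution is the proof, which simplifies each part.
\begin{enumerate}
\item The construction of a thin tree is replaced by one observation. If any tree
is closed upward under the coordinatewise order, then by Dickson's lemma the
nodes of a given length and rank form a computable set (Lemma~\ref{dickson}).
\item One explicit definition gives both the example and all its approximations.
We never calculate the relations $\equiv^\alpha$ in these structures.
\item The graph and the ordering are read directly off the tree, with no general
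embedding theorem. The field is analysed from scratch by elementary Galois
theory, in the same way in every characteristic.
\end{enumerate}
The proof also gives a little more: in our graph and our ordering, the orbit of
every tuple is a \emph{computable} set.

Several ingredients are borrowed. Lemma~\ref{criterion} is standard, as is the use
of K\"onig's lemma in Lemma~\ref{dickson}. Rank-homogeneity comes from \cite{CKM}.
Finite sets of nodes, ranked by their least rank, occur in the group trees of
\cite{Ma,KM}. Dense labellings of $\Q^{<\omega}$ with finite blocks as markers come
from \cite{FS}. Marking field elements by towers of radicals goes back to Fried and
Koll\'ar \cite{FK}; see also \cite{KS}.

\paragraph{What is assumed.}
Besides K\"onig's lemma and basic field theory, we use only these classical facts.
\begin{itemize}
\item There is a uniformly computable sequence of trees
$R_e\subseteq\omega^{<\omega}$ such that
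\[P=\{e: R_e\text{ has an infinite path}\}\]
is $\Sigma^1_1$-complete under many-one reductions. The set of indices of
computable well-orderings is not $\Sigma^1_1$. (See \cite{AK}.)
\item A relation is $\Delta^1_1$ if it is arithmetical in a $\Delta^1_1$ relation,
or if it is the unique solution of an arithmetical condition. (See \cite{AK}.)
\item Dickson's lemma \cite{Di}: every subset of $\omega^n$ has finitely many
minimal elements in the coordinatewise order. Hence \emph{every upward closed
subset of $\omega^n$ is computable}.
\item Every computable field embeds computably in a computable algebraically
closed field \cite{Ra}.
\end{itemize}

\section{Scott rank and orbits}

\begin{lemma}\label{criterion}
Let $\A$ be a computable structure.
\begin{enumerate}
\item[(a)] If the orbit of every tuple is $\Delta^1_1$, then $\SR(\A)\le\ck$.
\item[(b)] $\SR(\A)<\ck$ if and only if the relation $\sim$ is $\Delta^1_1$.
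\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a $\Sigma^1_1$ set of pairs $(\bar a,\bar b)$ with
$\bar a\not\sim\bar b$. We claim that $Y$ is disjoint from $\equiv^\alpha$ for some
$\alpha<\ck$. Consider the computable linear orderings $H$ for which there are a
pair in $Y$ and symmetric relations $E_h\subseteq{\equiv^0}$ $(h\in H)$, all
containing that pair, such that
\[
h'<h\ \text{ and }\ \bar u\,E_h\,\bar v\quad\Longrightarrow\quad
\forall\bar c\ \exists\bar d\ \ \bar u\bar c\,E_{h'}\,\bar v\bar d .
\]
Their indices form a $\Sigma^1_1$ set. Each such $H$ is well-ordered, since
$h_0>h_1>\cdots$ would make $\bigcup_iE_{h_i}$ a back-and-forth system containing
a pair in $Y$. If the claim failed, every computable well-ordering would qualify,
using the relations $\equiv^\beta$. The set of indices of computable
well-orderings would then be $\Sigma^1_1$. This proves the claim.

For (a), apply the claim to $\{(\bar a,\bar b):\bar a\not\sim\bar b\}$ for each
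fixed $\bar a$. For the ``if'' direction of (b), apply it to the whole relation
$\not\sim$. Conversely, if $\SR(\A)=\alpha<\ck$, then $\sim$ equals
$\equiv^\alpha$. This is $\Delta^1_1$, because the sequence
$(\equiv^\beta)_{\beta\le\alpha}$, indexed by a computable well-ordering, is the
unique solution of an arithmetical recursion.
\end{proof}

We may assume that $R_0=\omega^{<\omega}$. Call a uniformly computable sequence of
structures $(\A_e)$ \emph{good} if
\begin{enumerate}
\item[(G1)] $\A_e\cong\A_0$ for $e\in P$;
\item[(G2)] the relation $\sim$ of $\A_e$ is $\Delta^1_1$ for each $e\notin P$;
\item[(G3)] each orbit of $\A_0$ is $\Delta^1_1$;
\item[(G4)] the relation $\sim$ of $\A_0$ is not $\Delta^1_1$.
\end{enumerate}
By Lemma~\ref{criterion}, a good sequence has $\SR(\A_0)=\ck$, and
$\SR(\A_e)<\ck$ for $e\notin P$. Given a computable reduction $h$ of $Z$ to $P$,
we can put $\mathcal C_n=\A_{h(n)}$. So \emph{it suffices to find a good sequence in
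each class}.

\section{The trees}

A tree is a nonempty set of finite sequences closed under initial segments. We
write $\preceq$ for the initial segment relation. A node $t$ has rank
$\rk(t)=\infty$ if it lies on an infinite path, and otherwise
$\rk(t)=\sup\{\rk(s)+1: s\text{ is a child of }t\}$. Here $\infty$ exceeds every
ordinal and $\infty+1=\infty$. The letter $\rho$ ranges over the ordinals and
$\infty$. Thus
\begin{equation}\label{child}
t\text{ has a child of rank}\ge\rho\quad\Longleftrightarrow\quad\rho+1\le\rk(t).
\end{equation}

\subsection*{Closing upward}

Replace $R_e$ by the tree of initial segments of the sequences
$0^e{}^\frown\tau$ with $\tau\in R_e$, where $0^e$ is a string of $e$ zeros. This
does not change $P$. For $\sigma,\tau\in\omega^{<\omega}$, write $\tau\le\sigma$ if
they have the same length and $\tau(i)\le\sigma(i)$ for all $i$. Define uniformly
computable trees
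\[S_e=\{\sigma\in\omega^{<\omega}:\tau\le\sigma\text{ for some }\tau\in R_e\}.\]

\begin{lemma}\label{dickson}\leavevmode
\begin{enumerate}
\item[(a)] For each $e,n,\rho$, the nodes of $S_e$ of length $n$ and rank
$\ge\rho$ form a computable set. So do those of length $n$ and rank $>\rho$.
\item[(b)] If $e\in P$, all nodes of $S_e$ of length at most $e$ have rank
$\infty$. If $e\notin P$, then $S_e$ has no infinite path.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma\le\sigma'$ and $\sigma^\frown\tau\in S_e$, then
$\sigma'^\frown\tau\in S_e$. So $\rk(\sigma)\le\rk(\sigma')$ whenever
$\sigma\in S_e$ and $\sigma\le\sigma'$. The sets in (a) are therefore upward closed
in $\omega^n$, and Dickson's lemma applies.

If $e\in P$, then $0^n$ has rank $\infty$ for $n\le e$, and hence so does every node
of length $n$. If $S_e$ has a path $g$, then the nodes of $R_e$ bounded
coordinatewise by $g$ form an infinite, finitely branching tree, so $e\in P$ by
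K\"onig's lemma.
\end{proof}

\subsection*{The construction}

A \emph{token} is a pair $(i,\sigma)$ with $\sigma\in S_i$, that is, a node of the
disjoint union of the trees $S_i$. Its length, rank and children are those it has
in that union. Put
\[A^e_n=\{(i,\sigma):\sigma\in S_i,\ |\sigma|=n,\text{ and }(i\le n\text{ or }i=e)\}.\]
All children of members of $A^e_n$ lie in $A^e_{n+1}$.

Fix a computable map $q\mapsto D(q)$ from $\Q$ onto the finite sets of tokens that
takes each value on a dense set. For example, let $D(q)$ be the $j$th finite set
when $2^j$ is the largest power of $2$ dividing the denominator of $q$.

Let $T_e$ be the tree of all $(q_1,\dots,q_n)\in\Q^{<\omega}$ such that, putting
$D_0=\{(e,\emptyset)\}$ and $D_j=D(q_j)$,
\[
D_j\subseteq A^e_j\ \text{ and }\ D_j\text{ contains a child of each member of }D_{j-1}
\qquad(1\le j\le n).
\]
We call $D_n$ the \emph{label} of the node. In words, at each step every token must
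advance, and further tokens may be added. The trees $T_e$ are uniformly computable.

\begin{lemma}\label{ranks}
Let $t\in T_e$ have length $n$, and let $V^e_{n+1}$ be the set of ranks of the
tokens in $A^e_{n+1}$.
\begin{enumerate}
\item[(a)] $\rk(t)$ is the least rank of a token in the label of $t$.
\item[(b)] The ranks of the children of $t$ are exactly the $\rho\in V^e_{n+1}$ with
$\rho+1\le\rk(t)$. Each is the rank of $t^\frown q$ for a dense set of $q$.
\item[(c)] If $e\in P$, then $V^e_{n+1}=V^0_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction on $\alpha$, for all $t$ at once, that $\rk(t)\ge\alpha$
iff all tokens in the label of $t$ have rank $\ge\alpha$. For $\beta<\alpha$, the
induction hypothesis and the definition of $T_e$ show that $t$ has a child of rank
$\ge\beta$ iff each token in its label has a child of rank $\ge\beta$. Now quantify
over $\beta<\alpha$ and use \eqref{child}.

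(b) The conditions on $\rho$ are necessary by (a) and \eqref{child}. Suppose they
hold. For each token in the label of $t$, choose a child of rank $\ge\rho$. Add a
token of rank $\rho$ from $A^e_{n+1}$. The resulting set equals $D(q)$ for a dense
set of $q$, and for these $q$ the node $t^\frown q$ has rank $\rho$.

(c) If $e\le n+1$, then $A^e_{n+1}=A^0_{n+1}$. Otherwise the extra tokens in
$A^e_{n+1}$ have rank $\infty$ by Lemma~\ref{dickson}(b), as do the tokens from $S_0$.
\end{proof}

Let $<$ be the lexicographic order on $T_e$, in which a node precedes its proper
extensions. It is determined by $\preceq$ and the order among siblings. The next
two results hold in two versions: for the structures $(T_e,\preceq)$, and for the
structures $(T_e,\preceq,<)$.

\begin{lemma}\label{extend}
Suppose that $e=e'$ or $e,e'\in P$. Let $f$ be an isomorphism from a finite subtree
of $T_e$ onto a finite subtree of $T_{e'}$ that preserves ranks, as computed in
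$T_e$ and $T_{e'}$. Then $f$ extends to an isomorphism $T_e\to T_{e'}$.
\end{lemma}

\begin{proof}
Go back and forth, adding parents before children. Suppose $t$ is in the domain
and we wish to add its child $s$. The nodes $t$ and $f(t)$ have the same length and
rank. By Lemma~\ref{ranks}(b,c), $f(t)^\frown q$ is a node of rank $\rk(s)$ for a
dense set of $q$. Map $s$ to an unused one. In the ordered version, choose it in
the correct position among the finitely many children of $f(t)$ already used. The
back step is symmetric.
\end{proof}

\begin{prop}\label{good}
In both versions, the sequence $(T_e)$ is good, and each orbit of $T_0$ is
computable.
\end{prop}

\begin{proof}
By Lemma~\ref{extend}, $\bar s\sim\bar t$ holds in $T_e$ if and only if
\begin{quote}
$\bar s\mapsto\bar t$ extends to an isomorphism between the finite subtrees that
these tuples generate, and this isomorphism preserves ranks.
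\end{quote}
The first clause is decidable, and the isomorphism is unique and can be computed.

(G1) If $e\in P$, the roots of $T_e$ and $T_0$ both have rank $\infty$. Apply
Lemma~\ref{extend}.

(G2) If $e\notin P$, then $T_e$ is well-founded, by Lemmas~\ref{dickson}(b)
and~\ref{ranks}(a). By induction on $\rk(s)$, the relation $\rk(s)\le\rk(t)$ is then
the unique relation $B$ on $T_e$ such that
\[
B(s,t)\iff\text{for each child $s'$ of $s$ there is a child $t'$ of $t$ with }B(s',t').
\]
So it is $\Delta^1_1$, and hence so is $\sim$.

(G3) Fix $\bar s$ in $T_0$. To decide whether $\bar s\sim\bar t$, we need only decide
whether a given node of length $n$ has rank $\rho$, for finitely many fixed pairs
$(n,\rho)$. The label of such a node is drawn from the finitely many trees
$S_0,\dots,S_n$. So Lemmas~\ref{dickson}(a) and~\ref{ranks}(a) show that the orbit of
$\bar s$ is computable.

(G4) Given $i\ge1$, compute a node of $T_0$ of length $i-1$ whose initial segments
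have the labels $\{(0,0^j)\}$, $j<i$. Compute children $s_i$ and $t_i$ of this node
with labels $\{(0,0^i)\}$ and $\{(0,0^i),(i,0^i)\}$. Then $\rk(s_i)=\infty$, while
$\rk(t_i)=\infty$ iff $i\in P$. So $s_i\sim t_i$ iff $i\in P$, and $\sim$ is not
$\Delta^1_1$.
\end{proof}

\section{Graphs and linear orderings}

\paragraph{Graphs.}
Let $G_e$ be the graph on $T_e$ in which distinct nodes are adjacent when they are
$\preceq$-comparable. No node has exactly one child. It follows that $s\preceq t$
iff every node comparable with $t$ is comparable with $s$. So $G_e$ and
$(T_e,\preceq)$ have the same automorphisms, and $(G_e)$ is good by
Proposition~\ref{good}.

\paragraph{Linear orderings.}
In $(T_e,<)$, replace each node $t$ by a block of $|t|+1$ points. That is, let
\[L_e=\{(t,i):t\in T_e,\ 0\le i\le|t|\},\quad\text{ordered lexicographically.}\]
The order $<$ on $T_e$ is dense. Indeed, if $s<t=u^\frown q$, then
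$s<u^\frown q'<t$ for all $q'<q$ close enough to $q$, and $u^\frown q'\in T_e$ for a
dense set of $q'$. So two points of $L_e$ lie in the same block iff there are only
finitely many points between them.

An automorphism of $L_e$ therefore permutes the blocks. It has the form
$(t,i)\mapsto(f(t),i)$, where $f$ preserves $<$ and length. Then $f$ also preserves
$\preceq$, because the parent of $t$ is the last node before $t$ of length $|t|-1$.
Conversely, every isomorphism of ordered trees induces an isomorphism of the
corresponding orderings. So two tuples of $L_e$ are in the same orbit iff their
second coordinates agree and their first coordinates are in the same orbit of
$(T_e,\preceq,<)$. By Proposition~\ref{good}, $(L_e)$ is good.

These descriptions also show that every orbit of $G_0$ and of $L_0$ is computable.

\section{Fields}

Let $k_0$ be the prime field of the given characteristic, and $k$ its algebraic
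closure. Fix distinct primes $p_1,p_2,p_3$ different from the characteristic. Given
a graph $G$, regard its vertex set $X$ as a set of indeterminates. Put $F=k(X)$ and
\[
Q_1=X,\qquad Q_2=\{x+1:x\in X\},\qquad Q_3=\{x+y: x,y\text{ adjacent in }G\}.
\]
Let $K=K(G)$ be obtained from $F$ by adjoining all $p_i^n$-th roots of all members of
$Q_i$, for $i=1,2,3$ and all $n$. The extension $K/F$ is Galois. Its group $\Gamma$
multiplies each adjoined root by roots of unity, which lie in $k$. So $\Gamma$ is
abelian.

Call $z\in K^\times$ \emph{$p$-high} if it is a $p^n$-th power in $K$ for every $n$.

\begin{lemma}\label{high}
Let $p=p_i$, and let $z$ be $p$-high.
\begin{enumerate}
\item[(a)] $\gamma(z)/z\in k$ for every $\gamma\in\Gamma$.
\item[(b)] If $z\in F$, then $z$ is an element of $k$ times a product of integer
powers of members of $Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$ choose $w_n\in K$ with $w_n^{p^n}=z$.

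(a) If $\delta\in\Gamma$ fixes $z$, then $\delta(w_n)=\zeta w_n$ for some
$\zeta\in k$. Since $\delta$ commutes with $\gamma$, it fixes $\gamma(w_n)/w_n$. By
Galois theory, $\gamma(w_n)/w_n\in F(z)$. So $u=\gamma(z)/z$ has a $p^n$-th root in
$F(z)$ for every $n$. Suppose $u\notin k$. Exchange $u$ for one member of $X$ to get a
transcendence basis $X'$ with $F(z)$ finite over $k(X')$. By Eisenstein's criterion, a
$p^n$-th root of $u$ has degree $p^n$ over $k(X')$. For large $n$ this is a
contradiction.

(b) Let $M$ be the multiplicative group generated by $F^\times$ and the adjoined
roots. Its members are common eigenvectors for the $F$-linear action of $\Gamma$, and
they span $K$ over $F$. Since $z\in F$, each $w_n$ is also a common eigenvector. The
sum of the common eigenspaces is direct, so $w_n$ has the same eigenvalues as some
$m\in M$. Then $w_n/m\in F$, so $w_n\in M$.

Let $f\in k[X]$ be irreducible and not a constant multiple of a member of $Q_i$. Let
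$v:F^\times\to\mathbb Z$ give the exponent of $f$. Every member of $M$ has a positive
power in $F^\times$, so $v$ extends to a homomorphism $M\to\Q$. Its value on each
generator of $M$, and hence on all of $M$, has denominator prime to $p$. Since
$v(w_n)=v(z)/p^n$ for all $n$, we get $v(z)=0$.
\end{proof}

\begin{lemma}\label{aut}
Every isomorphism $G\to G'$ extends to an isomorphism $K(G)\to K(G')$. Every
automorphism of $K(G)$ restricts to an automorphism of $G$.
\end{lemma}

\begin{proof}
The first statement is the uniqueness of splitting fields. For the second, let
$\varphi$ be an automorphism of $K$, let $x\in X$, and put $z=\varphi(x)$. Then
$z\notin k$, $z$ is $p_1$-high, and $z+1$ is $p_2$-high.

For $\gamma\in\Gamma$, Lemma~\ref{high}(a) gives $c,c'\in k$ with $\gamma(z)=cz$ and
$cz+1=c'(z+1)$. As $z\notin k$, this forces $c=c'=1$. So $z\in F$, and
Lemma~\ref{high}(b) gives finite products
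\[
z=d\prod_{y\in X}y^{a_y},\qquad z+1=d'\prod_{y\in X}(y+1)^{b_y}
\qquad(d,d'\in k^\times,\ a_y,b_y\in\mathbb Z).
\]
In lowest terms $z$ and $z+1$ have the same denominator, so no exponent is negative.
Since $z\notin k$, some $b_y$ is positive. Substituting $-1$ for this $y$ turns the
monomial $z$ into $-1$. Hence $z$ involves no other variable, and $-z=(-y)^a$ for
some $a\ge1$.

Thus $\varphi(-x)=(-y)^a$. In the same way, $\varphi^{-1}(-y)=(-y')^b$ for some
$y'\in X$ and $b\ge1$. Then $-x=(-y')^{ab}$, so $a=1$ and $\varphi(x)=y$. Applying this
to both $\varphi$ and $\varphi^{-1}$, we see that $\varphi$ permutes $X$. Finally, by
Lemma~\ref{high}(b), distinct vertices $x,y$ are adjacent iff $x+y$ is $p_3$-high. So
$\varphi$ preserves adjacency and non-adjacency.
\end{proof}

\begin{lemma}\label{orbits}
Let $\bar a$ be a tuple in $K$, and let $\bar x$ be a tuple of vertices such that
$\bar a$ is algebraic over $k_0(\bar x)$. Then $\bar a\sim\bar b$ in $K$ iff there is a
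tuple of vertices $\bar y$ with $\bar x\sim\bar y$ in $G$ and
$\bar x\bar a\equiv^0\bar y\bar b$ in $K$.
\end{lemma}

\begin{proof}
If an automorphism $\varphi$ takes $\bar a$ to $\bar b$, put $\bar y=\varphi(\bar x)$
and use Lemma~\ref{aut}. For the converse, Lemma~\ref{aut} lets us apply an
automorphism of $K$ and assume $\bar y=\bar x$. Then $\bar a\mapsto\bar b$ defines an
isomorphism $k_0(\bar x,\bar a)\to k_0(\bar x,\bar b)$ fixing $\bar x$. Both fields are
algebraic over $k_0(\bar x)$, so the remaining vertices are algebraically independent
over both. The map therefore extends to an isomorphism
$k_0(X,\bar a)\to k_0(X,\bar b)$ fixing $X$ pointwise. This extends to an automorphism
of $K$, because $K$ is the splitting field of a family of polynomials over $k_0(X)$.
\end{proof}

It remains to check that $(K(G_e))$ is good. Fix a computable algebraically closed
field of the given characteristic with a computable, algebraically independent family
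$(x_t)_{t\in\Q^{<\omega}}$. Identify the vertex $t$ with $x_t$. Then $K(G_e)$ is an
infinite subfield generated by a c.e.\ set, uniformly in $e$. Pulling back the
operations along an injective enumeration gives uniformly computable copies, in which
$t\mapsto x_t$ is computable.

Lemma~\ref{aut} transfers (G1) and (G4) from $(G_e)$ to $(K(G_e))$. In
Lemma~\ref{orbits}, a suitable $\bar x$ always exists, and both algebraicity and
$\equiv^0$ are arithmetical. So each orbit of $K(G_e)$ is arithmetical in an orbit of
$G_e$, and the relation $\sim$ of $K(G_e)$ is arithmetical in that of $G_e$. This
transfers (G3) and (G2).

Each of the three classes thus contains a good sequence, and the Theorem is proved.
\qed

\begin{thebibliography}{99}

\bibitem{AK} C.~J. Ash and J.~F. Knight, \emph{Computable Structures and the
Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem{CGK} W.~Calvert, S.~S. Goncharov and J.~F. Knight, Structures in familiar
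classes which have Scott rank $\ck$, arXiv:0803.3296.

\bibitem{CKM} W.~Calvert, J.~F. Knight and J.~Millar, Computable trees of Scott rank
$\ck$, and computable approximation, \emph{J. Symbolic Logic} 71 (2006), 283--298.

\bibitem{Di} L.~E. Dickson, Finiteness of the odd perfect and primitive abundant
numbers with $n$ distinct prime factors, \emph{Amer. J. Math.} 35 (1913), 413--422.

\bibitem{FK} E.~Fried and J.~Koll\'ar, Automorphism groups of fields, in
\emph{Universal Algebra (Esztergom, 1977)}, Colloq. Math. Soc. J\'anos Bolyai 29,
North-Holland, 1982.

\bibitem{FS} H.~Friedman and L.~Stanley, A Borel reducibility theory for classes of
countable structures, \emph{J. Symbolic Logic} 54 (1989), 894--914.

\bibitem{GK} D.~Gonzalez and J.~F. Knight, Computable Scott sentences and the
Friedman--Stanley embedding, arXiv:2605.04404.

\bibitem{GR} D.~Gonzalez and D.~Rossegger, Scott sentence complexities of linear
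orderings, arXiv:2305.07126.

\bibitem{HT} M.~Harrison-Trainor, An introduction to the Scott complexity of countable
structures and a survey of recent results, arXiv:2011.03923.

\bibitem{KS} I.~Kaplan and S.~Shelah, Automorphism towers and automorphism groups of
fields without Choice, arXiv:1004.1810.

\bibitem{KM} J.~F. Knight and J.~Millar, Computable structures of rank $\ck$,
arXiv:math/0508507.

\bibitem{Ma} M.~Makkai, An example concerning Scott heights, \emph{J. Symbolic Logic}
46 (1981), 301--318.

\bibitem{MPSS} R.~Miller, B.~Poonen, H.~Schoutens and A.~Shlapentokh, A computable
functor from graphs to fields, arXiv:1510.07322.

\bibitem{Ra} M.~O. Rabin, Computable algebra, general theory and theory of computable
fields, \emph{Trans. Amer. Math. Soc.} 95 (1960), 341--360.

\end{thebibliography}

\end{document}
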